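# The vibrating string with dry friction stops in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vibrating string subject to Coulomb friction comes to rest in finite time whenever its initial slope and velocity are bounded. Haraux recently showed that this condition is necessary, so this completes the answer to a question open since 1978. Our bounds on the stopping time are sharp and allow a variable friction coefficient. We also find the asymptotics of the stopping time for weak friction, and the rate of convergence of the finite-energy solutions that never stop. The proof adapts the level-set description of transport with freezing due to Burdzy and Sylvester.

## 1. Introduction

Let $L>0$ and let $\mu$ be measurable, with $0<\mu_0\le\mu(x)\le\mu_1<\infty$. Consider

$$
\begin{gathered}
u_{tt}-u_{xx}+\mu(x)\operatorname{Sgn}(u_t)\ni0\quad\text{in }(0,L)\times(0,\infty),\\
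u(0,t)=u(L,t)=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\end{gathered}\tag{1}
$$

where $\operatorname{Sgn}z=\{z/|z|\}$ for $z\ne0$ and $\operatorname{Sgn}0=[-1,1]$. For $(u_0,u_1)\in H_0^1\times L^2$ there is a unique solution $u\in C([0,\infty);H_0^1)\cap C^1([0,\infty);L^2)$, by Brezis [4]. The inclusion means that $u_{tt}-u_{xx}=-F$ in distributions, with $F\in\mu\operatorname{Sgn}(u_t)$ a.e. The *stopping time* is

$$T_*=\inf\{T\ge0:\ u_t(\cdot,t)=0\text{ for all }t\ge T\}\in[0,\infty].$$

### Previous results

The question whether $T_*<\infty$, for constant $\mu$, was raised in Haraux's 1978 thesis [10]. The conjecture that the wave equation with dry friction reaches equilibrium in finite time is also attributed to Brezis; see [1, 9] for the history. The following was known.

* Cabannes [6, 7] proved finite-time stopping for special initial data; see also Bamberger and Cabannes [2]. For example, if $L=\mu=1$, a triangle with slopes $\alpha$ and $-\beta$ released from rest stops at time $\alpha+\beta$.
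* Baji, Cabot and Díaz [1] gave sufficient conditions for finite-time stopping and, under additional hypotheses, a dichotomy between finite-time and exponential convergence.
* In November 2026 Haraux [11] proved that $T_*=\infty$ if $u_0'$ or $u_1$ is unbounded. He notes that the question remains open for $(u_0,u_1)\in W^{1,\infty}\times L^\infty$.

### New results

Put

$$\omega=\operatorname{ess\,sup}\,(u_0'+|u_1|)-\operatorname{ess\,inf}\,(u_0'-|u_1|).$$

This number is finite exactly when $u_0'$ and $u_1$ are bounded.

**Theorem 1.** *Suppose $\omega<\infty$. Then for every $t\ge0$,*

$$2\|u_t(\cdot,t)\|_\infty\le\Big(\omega-\mu_0\max\Big\{\frac{2t}3,\ t-\frac L2\Big\}\Big)_+ .$$

*In particular*

$$T_*\le\min\Big\{\frac{3\omega}{2\mu_0},\ \frac{\omega}{\mu_0}+\frac L2\Big\}.$$

*If $u_1=0$, then $T_*\le\omega/\mu_0$. For $\mu\equiv1$, the ratio of $T_*$ to each of these three bounds can be arbitrarily close to $1$.*

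Together with [11], this shows that **a finite-energy solution stops in finite time if and only if its initial slope and velocity are bounded.** In particular every strong solution, with data in $(H^2\cap H_0^1)\times H_0^1$, stops.

For the next two results, extend $u_0,u_1$ to odd $2L$-periodic functions and put $v_0=u_1-u_0'$ on $\mathbb T=\mathbb R/2L\mathbb Z$. Define

$$\Lambda=\sup_{E\subset\mathbb T,\ 0<|E|<2L}\Big(\frac1{|E|}\int_Ev_0-\frac1{|E^c|}\int_{E^c}v_0\Big),\qquad \Theta(K)=\big\|(|v_0|-K)_+\big\|_{L^2(\mathbb T)}.$$

**Theorem 2.** *If $\mu$ is constant and $\omega<\infty$, then*

$$\Lambda-2\mu L\ \le\ \mu T_*\ \le\ \Lambda+10\sqrt{\mu L\Lambda}+4\mu L .$$

*Hence $\mu T_*\to\Lambda$ as $\mu\to0$ with the data fixed.*

For instance, if $u_1=0$ and $u_0$ is concave, then $\Lambda=\sup_{0<x<L}Lu_0(x)/(x(L-x))$.

**Theorem 3.** *Let $(u_0,u_1)\in H^1_0\times L^2$. Then $u(\cdot,t)$ has a limit $u_\infty$ in $H_0^1$, and $d(t)=(\|u_t\|_2^2+\|u_x-u_\infty'\|_2^2)^{1/2}$ satisfies*

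$$\Theta\big(\mu_1(t+L)\big)\le\sqrt2\,d(t)\le2\,\Theta(\mu_0t/3)\qquad(t\ge0).$$

Convergence itself is classical; the two-sided rate is new. For Haraux's example in [11], where $u_0=(x(1-x))^p$, $u_1=0$ and $\frac12<p<1$, it gives $d(t)^2\asymp t^{-(2p-1)/(1-p)}$ as $t\to\infty$.

### The method

Burdzy and Sylvester [5] study functions $v\ge w$ that travel in opposite directions and freeze where they are equal. They follow the sublevel sets of $v$ and the superlevel sets of $w$, and they trace values backward along characteristics that stand still in frozen zones. They deduce that their system freezes in finite time on an interval.

Let $v,w$ be the Riemann invariants of (1), and let $R'=\mu$. In a region where $u_t\ge0$, the pair $(v+R,w+R)$ formally solves their system. Where $u_t\le0$, the pair $(R-v,R-w)$ does. The difficulty is that the string switches between these regimes with no a priori control.

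We therefore replace their horizontal levels by cones $\text{const}\pm|R(x)-R(x_0)|$, which respect both regimes. From a point where the string moves we trace two paths backward, one in a superlevel set and one in a sublevel set. No straight characteristic can carry a piece of both paths. Counting characteristics then shows that the paths cannot both stand still for most of the time. Every movement widens the gap between their values, and this gap cannot exceed $\omega$.

We do the count on a lattice, so no regularity of the stick-slip boundary is needed. No theorem of [5] is used.

## 2. Riemann invariants

Let $\mu$ now be defined on $\mathbb R$, with the same bounds. Consider

$$v_t+v_x=-F,\qquad w_t-w_x=F,\qquad F\in\mu(x)\operatorname{Sgn}(v-w)\ \text{ a.e.}\tag{2}$$

on $\mathbb R\times(0,\infty)$. Solutions are understood in distributions, with $v,w\in C([0,\infty);L^2_{\rm loc})$. Since $F$ is bounded, they are obtained from their data $v_0,w_0$ by integrating along characteristics.

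Call the problem *symmetric* if $\mu$ is even, $\mu$ and $v_0$ are $2L$-periodic, and $w_0(x)=v_0(-x)$.

Given a solution of (1), extend $u$ and $F$ oddly and $\mu$ evenly, all with period $2L$. Then

$$v=u_t-u_x,\qquad w=-u_t-u_x$$

solve a symmetric problem (2), and $v-w=2u_t$. The data take their values in an interval of length $\omega$. Hence the estimates in Theorem 1 follow from the next theorem.

**Theorem 4.** *Let $v_0,w_0$ be measurable, with values in a common interval of length $\omega<\infty$, and put $\kappa=\|v_0-w_0\|_\infty$. Then (2) has a unique solution. For every $t\ge0$, the norm $\|(v-w)(\cdot,t)\|_\infty$ is bounded by each of the following:*

* *(a) $(\omega-\frac23\mu_0t)_+$;*
* *(b) $\max\{\kappa,\ \omega-\mu_0t\}$;*
* *(c) $(\omega-\mu_0(t-L/2))_+$, if the problem is symmetric.*

We begin with the standard contraction estimate.

**Lemma 5.** *Let $(V,W)$ be the difference of two solutions of (2). For $0\le t<r$,*

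$$\int_{|x|<r-t}(V^2+W^2)(x,t)\,dx\le\int_{|x|<r}(V^2+W^2)(x,0)\,dx .$$

*For $2L$-periodic solutions the same holds with both integrals taken over a period.*

*Proof.* Let $G$ be the difference of the friction terms. Since $\operatorname{Sgn}$ is monotone, $G(V-W)\ge0$. Along almost every characteristic of the respective family,

$$(\partial_t+\partial_x)V^2=-2GV,\qquad(\partial_t-\partial_x)W^2=2GW.$$

Integrate over the trapezoid $\{(x,s):0<s<t,\ |x|<r-s\}$ and add. Characteristics enter it only through its base, which gives the inequality. In the periodic case divide by $r$ and let $r\to\infty$. ∎

Solutions are therefore unique. In particular, the solution of a symmetric problem is $2L$-periodic and satisfies $w(x,t)=v(-x,t)$.

We also record what happens at rest. If $v=w$ for $t\ge T$, adding the equations in (2) gives $v_t=0$ there, and then $v_x=-F$. Thus, for periodic solutions,

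$$v(\cdot,t)\text{ is independent of }t\ge T,\text{ is }\mu_1\text{-Lipschitz, and has oscillation at most }\mu_1L.\tag{3}$$

## 3. The counting argument

In this section $v_0,w_0$ are continuous. Fix $h>0$.

A *vertex* is a pair of integers $p=(i,n)$ with $n\ge0$ and $i+n$ even. It represents the point $(ih,nh)$. Two *edges* leave $p$. The edge to $(i+1,n+1)$ carries a value $v(p)$, and the edge to $(i-1,n+1)$ carries a value $w(p)$. Write $q(e)$ for the value carried by an edge $e$.

Let $R(x)=\int_0^x\mu$, and let $R(e)$ be the value of $R$ at the abscissa of the midpoint of $e$. Put

$$m_i=R\big((i+\tfrac12)h\big)-R\big((i-\tfrac12)h\big)\in[\mu_0h,\mu_1h].$$

Set $v(i,0)=v_0(ih)$ and $w(i,0)=w_0(ih)$. For $p=(i,n)$ with $n\ge1$, let $a=v(i-1,n-1)$ and $b=w(i+1,n-1)$ be the values arriving at $p$. Let $c(p)$ be the point of $[-m_i,m_i]$ nearest to $a-b$, and define

$$v(p)=a-c(p),\qquad w(p)=b+c(p).\tag{4}$$

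Equivalently, in terms of medians,

$$v(p)=\operatorname{med}(a-m_i,\ b,\ a+m_i),\qquad w(p)=\operatorname{med}(b-m_i,\ a,\ b+m_i).\tag{5}$$

For even $j$, the *right ray* with *foot* $j$ consists of the edges on the line $i-n=j$. The *left ray* with foot $j$ consists of those on the line $i+n=j$. Each edge lies on exactly one ray.

**Lemma 6.** *If $e,e'$ lie on the same ray, then $|q(e)-q(e')|\le|R(e)-R(e')|$. If they lie on rays with the same foot, then $|q(e)-q(e')|\le|R(e)-R(e')|+\kappa$.*

*Proof.* When a ray passes through $p=(i,n)$, its value changes by $|c(p)|\le m_i$, while $R$ changes by $m_i$. Since $R$ is monotone along the ray, the first claim follows. For the second, apply the first to each ray. The two rays run in opposite directions, and their first values differ by at most $\kappa$. ∎

**Lemma 7.** *Let $e$ leave a vertex $p=(i,n)$ with $n\ge1$. There are edges $e^+$ and $e^-$ arriving at $p$, possibly equal, such that*

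$$q(e^+)\ge q(e)+|R(e^+)-R(e)|,\qquad q(e^-)\le q(e)-|R(e^-)-R(e)|.$$

*Proof.* Suppose $e$ carries $v(p)$. By (5),

$$\min(a+m_i,\,b)\le v(p)\le\max(a-m_i,\,b).$$

The edge carrying $b$ has the same value of $R$ as $e$. For the edge carrying $a$, the value of $R$ differs by $m_i$. This gives $e^\pm$. The case of $w(p)$ is the mirror image. ∎

**Proposition 8.** *Let $p=(i_0,N)$ be a vertex with $N\ge1$. Put $t=Nh$ and $\delta=|v(p)-w(p)|$, and suppose $\delta>\mu_1h$. Then:*

* *(a) $\delta\le\omega-\frac23\mu_0(t-h)$.*
* *(b) If $\delta>\kappa+\mu_1h$, then $\delta\le\omega-\mu_0(t-h)$.*
* *(c) If the problem is symmetric and $J=L/h$ is an integer, then $\delta\le\omega-\mu_0(t-L/2)$.*

*Proof.* **Step 1: two backward paths.** Let $e_N$ be the edge leaving $p$ with the larger value, and $e_N'$ the other one. Using Lemma 7, choose

$$e_{n-1}=(e_n)^+,\qquad e'_{n-1}=(e'_n)^-\qquad(n=N,\dots,1).$$

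Let $(j,0)$ and $(j',0)$ be the vertices that $e_0$ and $e_0'$ leave.

Call a step of a path *straight* if its two edges lie on the same ray, and a *turn* otherwise. A turn does not change the abscissa of the midpoint. A straight step changes it by $h$, and so changes $R$ by at least $\mu_0h$.

Let $S$ be the total number of straight steps in the two paths. Lemma 7 gives

$$\omega\ge q(e_0)-q(e_0')\ge\delta+\mu_0hS.\tag{6}$$

It remains to bound $S$ from below.

**Step 2: the paths share no ray.** We have $|R(e_N)-R(e_N')|=m_{i_0}\le\mu_1h$. For all $0\le n,k\le N$, Lemma 7 and the triangle inequality give

$$
\begin{aligned}
q(e_n)-q(e'_k)&\ge\delta+|R(e_n)-R(e_N)|+|R(e'_k)-R(e'_N)|\\
&\ge(\delta-\mu_1h)+|R(e_n)-R(e'_k)|.
\end{aligned}\tag{7}
$$

Say that a path *uses* a ray if one of its edges lies on that ray. By (7) and Lemma 6, no ray is used by both paths.

**Step 3: counting rays.** Along a path followed backward, $i-n$ is nondecreasing and $i+n$ is nonincreasing. Moving along a left ray strictly increases $i-n$, and moving along a right ray strictly decreases $i+n$. So a path never returns to a ray it has left, and the number of rays it uses is one more than its number of turns. By Step 2, the number of distinct rays used by the two paths is

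$$D=2N-S+2.\tag{8}$$

By the same monotonicity, the right rays used by the first path have feet in $[i_0-N,\,j]$, and its left rays have feet in $[j,\,i_0+N]$. The same holds for the second path with $j'$ in place of $j$. All feet are even, so

$$D\le\Big(\frac{\max(j,j')-i_0+N}2+1\Big)+\Big(\frac{i_0+N-\min(j,j')}2+1\Big)=N+2+\frac{|j-j'|}2.$$

With (8), this yields

$$S\ge N-\tfrac12|j-j'|.\tag{9}$$

**Step 4: conclusion.**

(a) The abscissas of the midpoints of $e_N$ and $e'_N$ differ by $h$. Those of $e_0$ and $e_0'$ therefore differ by at most $(S+1)h$, so $|j-j'|\le S+2$. By (9), $S\ge\frac23(N-1)$. Insert this in (6).

(b) If $\delta>\kappa+\mu_1h$, then (7) and the second part of Lemma 6 show that the two paths do not use rays with a common foot. The first path can use both rays of a foot only if that foot is $j$, and the second only if it is $j'$. There are $N+1$ feet in $[i_0-N,i_0+N]$, so $D\le N+3$. By (8), $S\ge N-1$. Insert this in (6).

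(c) The edge values are invariant under reflection in each line $i=kJ$, $k\in\mathbb Z$. At a vertex on such a line with $n\ge1$ we thus have $a=b$, and all four adjacent edges carry the same value. A straight step changes the value strictly, so none occurs there. Also $i_0\notin J\mathbb Z$, because $\delta>0$. Both paths therefore stay in the strip $kJ\le i\le(k+1)J$ that contains $p$. Hence $|j-j'|\le J$, and (9) gives $S\ge N-J/2$. Insert this in (6). ∎

## 4. Proof of Theorem 4

**Lipschitz data.** Suppose first that $v_0,w_0$ are $\lambda$-Lipschitz. We let $h\to0$, with $L/h$ an integer in the symmetric case.

The median is $1$-Lipschitz for the maximum norm. By (5), each time step of the scheme is therefore nonexpansive in the supremum norm. The scheme is also invariant under $n\mapsto n+2$.

By (4), $|v(i,2)-v(i-2,0)|\le2\mu_1h$. Hence $|v(i,2)-v(i,0)|\le2(\lambda+\mu_1)h$, and likewise for $w$. It follows that at every vertex

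$$|v(i,n+2)-v(i,n)|,\ \ |w(i,n+2)-w(i,n)|\le2(\lambda+\mu_1)h .$$

By (4) we also have

$$|v(i+1,n+1)-v(i,n)|,\ \ |w(i-1,n+1)-w(i,n)|\le\mu_1h.$$

So the lattice functions, viewed as functions of $(ih,nh)$, are Lipschitz uniformly in $h$. Extend them to uniformly Lipschitz functions $v_h,w_h$ on $\mathbb R\times[0,\infty)$. Along a subsequence they converge locally uniformly to functions $v,w$ with initial values $v_0,w_0$.

For each vertex $p=(i,n)$ with $n\ge1$, put

$$F_h(x,t)=\mu(x)\,\frac{c(p)}{m_i}\qquad\text{on the rectangle }\ |x-ih|<\frac h2,\ \ |t-nh|<h,$$

and put $F_h=0$ elsewhere. These rectangles are disjoint, have area $2h^2$, and cover $\{t>h\}$ up to a null set. We have $|F_h|\le\mu$, and the integral of $F_h$ over the rectangle of $p$ is $2h\,c(p)$. Along a further subsequence $F_h\to F$ weak-$*$ in $L^\infty$, with $|F|\le\mu$.

Let $\psi\in C_c^\infty(\mathbb R\times(0,\infty))$. Multiply the identities (4) by $2h\,\psi(ih,nh)$, sum by parts, and let $h\to0$. This gives

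$$\iint v(\psi_t+\psi_x)=\iint F\psi,\qquad\iint w(\psi_t-\psi_x)=-\iint F\psi ,$$

which are the two differential equations in (2).

To identify $F$, note that $v(p)-w(p)=a-b-2c(p)$. If $|a-b|\le m_i$, this equals $b-a\le m_i$. If $a-b<-m_i$, it equals $a-b+2m_i<m_i$. So $v(p)-w(p)>m_i$ forces $c(p)=m_i$.

By uniform convergence, on any compact subset of $\{v>w,\ t>0\}$ we therefore have $F_h=\mu$ a.e. for small $h$. Hence $F=\mu$ a.e. on $\{v>w\}$. Similarly $F=-\mu$ a.e. on $\{v<w\}$. Thus $(v,w)$ solves (2). Letting $h\to0$ in Proposition 8 gives (a), (b) and (c).

**Bounded data.** Convolve $v_0,w_0$ with an even, nonnegative mollifier. This does not increase $\omega$ or $\kappa$, and it preserves symmetry. By Lemma 5 the corresponding solutions converge in $C([0,T];L^2_{\rm loc})$ for every $T$. Along a subsequence their friction terms converge weak-$*$.

The relations $|F|\le\mu$ and $F(v-w)=\mu|v-w|$ pass to the limit, and together they say that $F\in\mu\operatorname{Sgn}(v-w)$. So the limit solves (2). It is unique by Lemma 5, and it inherits (a), (b) and (c) for each $t$. ∎

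## 5. Sharpness

We now prove the last assertion of Theorem 1. Let $\mu\equiv1$ and $y=x-L/2$. For $B>0$, denote by $P_\pm(B)$ the state

$$v=w=\pm y+B\operatorname{sgn}y,\qquad|y|<L/2 .$$

The diamond $|y|<\min(t,L-t)$ leaves four triangles in the rectangle $|y|<L/2$, $0<t<L$. For each row of the table, let $(v,w)$ equal the initial state in the two lower triangles and the final state in the two upper triangles.

| Initial state | $(v,w)$ in the diamond | Final state |
|---|---|---|
| $P_+(B)$, $B>0$ | $(y-B,\ y+B)$ | $-P_-(B)$ |
| $P_-(B)$, $B>L$ | $(t-B,\ B-t)$ | $-P_+(B-L)$ |

In the diamond, $v<w$ and (2) holds with $F=-1$. In the triangles, $v=w$ and (2) holds with $F=-v_x=\pm1$. The function $v$ is continuous across the sides $t=-y$ and $t=L-y$, and $w$ is continuous across the other two sides. So each function jumps only across characteristics of its own family. Finally, $v=w$ at $y=\pm L/2$.

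Each row therefore gives a solution of the symmetric problem. Since (2) is odd in $(v,w)$, the state $P_+(B)$ becomes $P_+(B-L)$ after time $2L$ whenever $B>L$.

Now take $u_0=0$ and $u_1\equiv A=B+L/2$. For $0<t<L/2$ the solution is $(v,w)=(A-t,\,t-A)$ in the triangle $|y|<L/2-t$, and equals $P_+(B)$ outside it. This is checked in the same way. At time $L/2$ the state is $P_+(B)$.

Choose $B=kL+\varepsilon$, with $k\ge0$ an integer and $\varepsilon>0$. The string reaches $P_+(\varepsilon)$ at time $L/2+2kL$, and then moves for at least a further time $L$. Since $\omega=2A=(2k+1)L+2\varepsilon$,

$$T_*\ge\omega+\frac L2-2\varepsilon .$$

For $k=0$ this reads $T_*\ge\frac32\omega-3\varepsilon$. If we start instead from $P_+(B)$, then $u_1=0$, the value of $\omega$ is the same, and $T_*\ge\omega-2\varepsilon$. Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

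The constant $\Lambda$ is suggested by formal averaging along characteristics, as in [8]. Averaging leads to sticky particles with a constant mutual attraction, a system studied in [3], and $\Lambda$ is its collapse time. The proof below is direct and uses neither result.

Assume the data are nonzero. Each $v(\cdot,t)$ has mean zero on $\mathbb T$. Testing the definition of $\Lambda$ with superlevel sets of $v_0$ gives $\Lambda\ge\|v_0\|_\infty\ge\omega/2$. By Theorem 1,

$$\mu T_*\le3\Lambda.\tag{10}$$

Choose a Borel representative of $F$ that is odd and $2L$-periodic in $x$, with $|F|\le\mu$. Put

$$g(s,t)=\frac{F(s+t,t)}\mu,\qquad Q(s,t)=v_0(s)-\mu\int_0^tg(s,\tau)\,d\tau .$$

Then $Q$ is $\mu$-Lipschitz in $t$, and for each $t$ we have $Q(s,t)=v(s+t,t)$ for a.e. $s$. Since $w(x,t)=v(-x,t)$, for a.e. $(s,t)$

$$g(s,t)\in\operatorname{Sgn}\big(Q(s,t)-Q(-s-2t,t)\big),\qquad g(-s-2t,t)=-g(s,t).\tag{11}$$

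Call $s$ *good* if (11) holds for a.e. $t$. Almost every $s$ is good.

**Step 1: flux out of a set.** Fix an integer $n\ge1$. For $E_1,E_2\subset\mathbb T$ let

$$X(E_1,E_2)=\{(s,\tau)\in\mathbb T\times(0,nL):\ s\in E_1,\ -s-2\tau\in E_2\}.$$

This set has measure $n|E_1||E_2|/2$. For $0<|E|<2L$ put

$$\Delta_E(t)=\frac1{|E|}\int_EQ(s,t)\,ds-\frac1{|E^c|}\int_{E^c}Q(s,t)\,ds=\frac{2L}{|E||E^c|}\int_EQ(s,t)\,ds .$$

By the antisymmetry in (11), the integral of $g$ over $X(E,E)$ vanishes. Therefore

$$\Delta_E(nL)=\Delta_E(0)-\mu nL\,\bar g,\tag{12}$$

where $\bar g\in[-1,1]$ is the mean of $g$ over $X(E,E^c)$.

Take $n=\lceil T_*/L\rceil$. By (3), $\Delta_E(nL)\le\mu L$. So (12) gives $\Delta_E(0)\le\mu T_*+2\mu L$. Taking the supremum over $E$ proves the lower bound.

**Step 2: separated values have always been ordered.** We claim that for good $s,s'$,

$$Q(s,t)-Q(s',t)>\mu L\quad\Longrightarrow\quad Q(s,\tau)>Q(s',\tau)\ \text{ for all }\tau\in[0,t].\tag{13}$$

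Choose real representatives with $|s-s'|\le L$. Choose $r,r'\ge0$, one of them zero, with $s+2r=s'+2r'$. Then $\rho=r+r'\le L/2$. Put

$$Z(\tau)=Q(s,\tau+r)-Q(s',\tau+r'),\qquad\sigma=-s-2(\tau+r)=-s'-2(\tau+r').$$

We have $|Q(\sigma,\tau+r)-Q(\sigma,\tau+r')|\le\mu\rho$. Hence $Z(\tau)>\mu\rho$ implies

$$Q(s,\tau+r)-Q(\sigma,\tau+r)>Q(s',\tau+r')-Q(\sigma,\tau+r').$$

By (11) and the monotonicity of $\operatorname{Sgn}$, it follows that $Z'\le0$ a.e. on $\{Z>\mu\rho\}$. So $(Z-\mu\rho)_+$ is nonincreasing.

Moreover, $Z(\tau)$ differs from $Q(s,\tau)-Q(s',\tau)$ by at most $\mu\rho$. The hypothesis of (13) thus gives $Z(t)>\mu\rho$. Then $Z>\mu\rho$ on $[0,t]$, which gives the conclusion.

**Step 3: the upper bound.** Let $M\ge1$ be an integer, and let $t=nL$ be the first multiple of $L$ with $\mu t\ge\Lambda(1+12/M)$. We claim that the essential oscillation of $Q(\cdot,t)$ is at most $2M\mu L$.

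Suppose not. Then $t<T_*$ by (3), so $\mu t\le3\Lambda$ by (10). There are $M$ disjoint intervals of the form $(\ell-\mu L,\ell+\mu L]$ between the essential infimum and supremum of $Q(\cdot,t)$. Choose one whose preimage has measure at most $2L/M$, and put

$$E=\{Q(\cdot,t)>\ell\},\quad E_1=\{\ell<Q(\cdot,t)\le\ell+\mu L\},\quad E_2=\{\ell-\mu L<Q(\cdot,t)\le\ell\}.$$

Both $E$ and $E^c$ have positive measure, and one of them has measure at least $L$. Hence

$$\frac{|E_1||E_2|}{|E||E^c|}\le\frac2M.$$

By (13) and (11), $g=1$ a.e. on $X(E,E^c)\setminus X(E_1,E_2)$. So $\bar g\ge1-4/M$, and (12) gives

$$0<\Delta_E(t)\le\Lambda-\mu t+\frac{4\mu t}M\le\Lambda-\mu t+\frac{12\Lambda}M\le0 .$$

This contradiction proves the claim.

Now apply Theorem 1 starting at time $t$, where the claim allows us to replace $\omega$ by $2M\mu L$. We obtain

$$\mu T_*\le\mu t+2M\mu L+\frac{\mu L}2\le\Lambda+\frac{12\Lambda}M+2M\mu L+\frac32\mu L .$$

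With $M=\lceil\sqrt{6\Lambda/(\mu L)}\,\rceil$, the right side is at most $\Lambda+4\sqrt{6\mu L\Lambda}+\frac72\mu L$. Since $4\sqrt6<10$, the theorem follows. ∎

## 7. Proof of Theorem 3

Norms in this section are in $L^2(\mathbb T)$. For $K\ge0$, let $(v^K,w^K)$ solve (2) with the data $v_0,w_0$ truncated to $[-K,K]$. This problem is symmetric.

By Theorem 4(a) and (3), for $s\ge3K/\mu_0$ the function $v^K(\cdot,s)$ equals a fixed even, $\mu_1$-Lipschitz function $\varphi^K$. By Lemma 5 and symmetry,

$$\|v(\cdot,s)-\varphi^K\|\le\Theta(K)\qquad(s\ge3K/\mu_0).$$

Since $\Theta(K)\to0$ as $K\to\infty$, the functions $v(\cdot,s)$ converge to some $\varphi$ as $s\to\infty$, and $\|\varphi-\varphi^K\|\le\Theta(K)$. Taking $K=\mu_0t/3$ gives

$$\|v(\cdot,t)-\varphi\|\le2\Theta(\mu_0t/3).$$

As a limit of the $\varphi^K$, the function $\varphi$ is even and $\mu_1$-Lipschitz. As a limit of the $v(\cdot,s)$, it has mean zero. Hence $|\varphi|\le\mu_1L$.

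The odd and even parts of $v$ are $u_t$ and $-u_x$. So $u(\cdot,t)$ converges in $H_0^1$ to $u_\infty(x)=-\int_0^x\varphi$, and $\|v(\cdot,t)-\varphi\|=\sqrt2\,d(t)$. This proves the upper bound.

The lower bound is a quantitative form of Haraux's observation in [11]. Integrating (2) along characteristics gives, for a.e. $x$,

$$|v(x+t,t)-\varphi(x+t)|\ge|v_0(x)|-\mu_1t-\mu_1L .$$

Take positive parts and $L^2$ norms. ∎

In particular $T_*=\infty$ when $v_0$ is unbounded. The criterion stated after Theorem 1 therefore holds for variable $\mu$ as well.

## 8. Scope

Parts (a) and (b) of Theorem 4 need no boundary condition. They give finite-time stopping for the infinite string and the closed string and, by even reflection, for strings with one or two free ends. In each case $\omega$ is computed from the extended data.

A static load $k\in L^2(0,L)$ of any size on the right side of (1) is also covered. One subtracts from $u$ the solution $U\in H^2\cap H_0^1$ of $-U''=k$.

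The proof is specific to one space dimension and to pure dry friction. We make no claim about membranes. With an added viscous term, finite-time stopping can fail [1].
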